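# Serre duality for projective-injective modules over quasi-reductive Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Chen and Mazorchuk that the projective-injective modules in a parabolic category $\mathcal O^{\mathfrak p}$ of a quasi-reductive Lie superalgebra form a symmetric category if and only if $S^{\rm top}(\mathfrak g_{\bar1})$ is trivial. More generally, we determine the Serre functor on the projective-injective objects of the category generated by any simple module in $\mathcal O$. We show that these objects satisfy a duality for all Ext groups in $\mathcal O^{\mathfrak p}$, with a shift given by Gelfand–Kirillov dimension. We also answer a related question of Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang on Soergel bimodules.

## 1. Introduction

### 1.1. Setting

Let $\mathfrak g$ be a finite-dimensional complex Lie superalgebra which is *quasi-reductive*: $\mathfrak g_{\bar0}$ is reductive and acts semisimply on $\mathfrak g_{\bar1}$. Modules are $\mathbb Z/2$-graded, and $\operatorname{Hom}$ means even homomorphisms. We write $\Pi$ for parity change and $\operatorname{GK}$ for Gelfand–Kirillov dimension.

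As in [CM], fix a triangular decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$, where $\mathfrak h$ is the centralizer of a Cartan subalgebra $\mathfrak h_{\bar0}$ of $\mathfrak g_{\bar0}$. Fix a parabolic subalgebra $\mathfrak p\supseteq\mathfrak h\oplus\mathfrak n^+$ and put
$$n=\dim \mathfrak g_{\bar0}/\mathfrak p_{\bar0}.$$
The categories $\mathcal O$ and $\mathcal O^{\mathfrak p}$ consist of the $\mathfrak g$-modules whose restrictions lie in the corresponding categories for $\mathfrak g_{\bar0}$. They are direct sums of subcategories $\mathcal O_\Lambda$ and $\mathcal O^{\mathfrak p}_\Lambda$, where $\Lambda$ runs over the cosets of the group $\Upsilon\subseteq\mathfrak h_{\bar0}^*$ of integral weights.

Let $\mathcal{PI}^{\mathfrak p}$ be the category of projective-injective objects of $\mathcal O^{\mathfrak p}$. Let $\mathcal F$ be the category of finite-dimensional $\mathfrak g$-modules that are semisimple over $\mathfrak g_{\bar0}$. The one-dimensional space
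$$E=S^{\rm top}(\mathfrak g_{\bar1})^*$$
is a $\mathfrak g$-module [CCC, Cor. 2.11], of parity $\dim\mathfrak g_{\bar1}$.

A linear category is *symmetric* if $\operatorname{Hom}(P,Q)^*\cong\operatorname{Hom}(Q,P)$ naturally in $P$ and $Q$.

### 1.2. Previous results

- For semisimple Lie algebras, Mazorchuk and Stroppel [MS] proved that the regular integral blocks of $\mathcal{PI}^{\mathfrak p}$ are symmetric. For singular blocks see Hu and Lam [HL].
- Mazorchuk and Miemietz [MM] proved symmetry for a list of classical superalgebras with $\dim\mathfrak g_{\bar1}$ even. For Lie algebras they also treated the subcategories of $\mathcal O$ attached to primitive ideals, assuming a positive answer to an instance of Kostant's problem.
- Coulembier [Co] described the Serre functor of $\mathcal O$ for superalgebras using twisting functors. Chen, Cheng and Coulembier [CCC, Thm. 4.4] computed the socles of the objects of $\mathcal{PI}^{\mathfrak p}$.
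- Chen and Mazorchuk [CM, Thm. 1] proved that the Nakayama functor sends each object $P\in\mathcal{PI}^{\mathfrak p}$ to $E\otimes P$. They obtained an isomorphism of functors for integral weights and for superalgebras of type Q. They conjectured that $\mathcal{PI}^{\mathfrak p}$ is symmetric if and only if $E$ is trivial [CM, Conj. 2].
- Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang [MMMTZ] proved that the algebra of the cell 2-representation attached to a diagonal $H$-cell of a finite Coxeter group is weakly symmetric. They left open whether it is symmetric.
- Mazorchuk [Ma] described Calabi–Yau objects in the regular block of parabolic category $\mathcal O$ for semisimple Lie algebras.

### 1.3. Results

For a simple module $S\in\mathcal O$, let $\mathcal O(S)$ be the abelian category of subquotients of the modules $F\otimes S$ with $F\in\mathcal F$. Let $\mathcal{PI}(S)$ be the category of objects that are projective and injective in $\mathcal O(S)$.

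**Theorem A.** *Let $S\in\mathcal O$ be simple.*

*(a) The category $\mathcal O(S)$ has enough projectives. The projective cover of a simple object $S'$ is injective if and only if $\operatorname{GK}S'=\operatorname{GK}S$.*

*(b) There are isomorphisms*
$$\operatorname{Hom}(P,M)^*\cong\operatorname{Hom}(M,E\otimes P),$$
*natural in $P\in\mathcal{PI}(S)$ and $M\in\mathcal O(S)$. Thus $E\otimes-$ is a Serre functor on $\mathcal{PI}(S)$.*

*(c) Every nonzero $\mathcal O^{\mathfrak p}_\Lambda$ equals $\mathcal O(S)$ for some simple $S$ with $\operatorname{GK}S=n$. Hence $E\otimes-$ is a Serre functor on all of $\mathcal{PI}^{\mathfrak p}$.*

**Theorem B.** *If $E$ is trivial, then every $\mathcal{PI}(S)$ is symmetric. If $\mathcal{PI}(S)$ is symmetric for one simple $S$ with integral weights, then $E$ is trivial. In particular, $\mathcal{PI}^{\mathfrak p}$ is symmetric if and only if $S^{\rm top}(\mathfrak g_{\bar1})$ is trivial.*

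**Theorem C.** *Let $S\in\mathcal O^{\mathfrak p}$ be simple and put $c=2(n-\operatorname{GK}S)$. For all $i\in\mathbb Z$ there are isomorphisms*
$$\operatorname{Ext}^i_{\mathcal O^{\mathfrak p}}(P,M)^*\cong\operatorname{Ext}^{c-i}_{\mathcal O^{\mathfrak p}}(M,E\otimes P),$$
*natural in $P\in\mathcal{PI}(S)$ and $M\in\mathcal O^{\mathfrak p}$. The derived Nakayama functor of $\mathcal O^{\mathfrak p}$ restricts to $(E\otimes-)[c]$ on $\mathcal{PI}(S)$.*

**Theorem D.** *For every finite Coxeter group and every diagonal $H$-cell, the algebra $\mathsf B$ of the cell 2-representation in [MMMTZ] is symmetric.*

Theorem B proves [CM, Conj. 2]. Theorem A(b) extends the main theorem of [CM] to all weights and beyond parabolic categories. It is new even for Lie algebras, where it removes the hypothesis on Kostant's problem from [MM].

The case $c=0$ of Theorem C is the statement about $\mathcal{PI}^{\mathfrak p}$. For the regular block of a Lie algebra, Theorem C overlaps with [Ma]. Here $\mathfrak g$ and the weights are arbitrary.

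Section 9 shows that $S$ cannot be replaced by an arbitrary module in Theorem A(b), and that integrality cannot be dropped from the converse in Theorem B. The second example corrects two statements of [CM].

The use of Harish-Chandra bimodules to describe Nakayama functors comes from [MM] and [CM]. The main additional tool here is the smallest nonzero ideal of a prime quotient of $U(\mathfrak g_{\bar0})$. We use standard facts about category $\mathcal O$ from [Hu] freely.

## 2. Harish-Chandra bimodules

Put $U=U(\mathfrak g)$ and $U_0=U(\mathfrak g_{\bar0})$. The subscript "ev" denotes the analogue of a category for $\mathfrak g_{\bar0}$, with modules still graded. Call a $\mathfrak g_{\bar0}$-module *integrable* if it is a sum of modules in $\mathcal F_{\rm ev}$.

For induction, coinduction and restriction between $\mathfrak g_{\bar0}$ and $\mathfrak g$, [BF, Thm. 2.2] and the PBW theorem give
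$$\operatorname{Ind}\cong\operatorname{Coind}(E^*\otimes-),\qquad \operatorname{Res}\operatorname{Ind}\cong{\textstyle\bigwedge}\mathfrak g_{\bar1}\otimes-. \tag{1}$$

Fix a coset $\Lambda$ and a regular dominant weight $\lambda\in\Lambda$. Let $\Delta(\lambda)$ be the Verma module for $\mathfrak g_{\bar0}$, and let $I_\lambda\subset U_0$ be its annihilator.

Let $I\supseteq I_\lambda$ be a two-sided ideal and put $A=U_0/I$. Let $\mathcal H(A)$ be the category of finitely generated $(U,A)$-bimodules $X$ whose adjoint $\mathfrak g_{\bar0}$-module $X^{\rm ad}$ is integrable. It is a full subcategory of $\mathcal H(U_0/I_\lambda)$, closed under subquotients. The functor
$$\Phi=-\otimes_{U_0}\Delta(\lambda):\ \mathcal H(U_0/I_\lambda)\longrightarrow\mathcal O_\Lambda$$
is an equivalence, and likewise for $\mathfrak g_{\bar0}$; see [BG, Thm. 5.9] and [CC, Cor. 3.2]. It commutes with $\operatorname{Ind}$, $\operatorname{Res}$ and tensoring with finite-dimensional modules. Being exact and faithful, it preserves left annihilators.

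Thus objects of $\mathcal H(A)$ have finite length and finite-dimensional Hom spaces. For $V\in\mathcal F_{\rm ev}$ we have
$$\operatorname{Hom}(\operatorname{Ind}(V\otimes A),X)=\operatorname{Hom}_{\mathfrak g_{\bar0}}(V,X^{\rm ad}).$$
Hence $X^{\rm ad}$ has finite multiplicities, and $\mathcal H(A)$ has enough projectives, namely the summands of the bimodules $\operatorname{Ind}(V\otimes A)$. These are finitely generated projective right $A$-modules. By (1), they restrict to projectives of $\mathcal H_{\rm ev}(A)$.

For a $U_0$-bimodule $Y$, give $Y^*$ the actions $(a\xi b)(y)=\xi(bya)$. Let $Y^\circledast$ be the largest ad-integrable sub-bimodule of $Y^*$. The functor $\circledast$ is an exact involutive duality on ad-integrable bimodules with finite multiplicities. In particular, $A^\circledast$ is an $A$-bimodule of finite length and lies in $\mathcal H_{\rm ev}(A)$.

**Lemma 1.** *Let $Y$ be a finitely generated ad-integrable $U_0$-bimodule with right annihilator $I$. Then $U_0/I$ embeds as a bimodule in $V^*\otimes Y$ for some $V\in\mathcal F_{\rm ev}$.*

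*Proof.* Choose a finite-dimensional ad-stable subspace $V$ generating $Y$. Then $Y=U_0V$. For dual bases $v_j$ and $v_j^*$, the element $z=\sum_jv_j^*\otimes v_j$ is ad-invariant. So $a\mapsto za$ is a bimodule map $U_0\to V^*\otimes Y$. Its kernel is $\{a:Va=0\}=I$. ∎

## 3. The Nakayama functor

The next lemma is a form of the standard argument about the distinguished invertible object of a tensor category; compare [EGNO, §6.4].

**Lemma 2.** *Let $N$ be a direct summand of a $\mathfrak g$-module induced from an integrable module. There is a pairing*
$$\operatorname{Hom}_{\mathfrak g}(\mathbb C,N)\times\operatorname{Hom}_{\mathfrak g}(N,E)\to\mathbb C$$
*which is natural in $N$ and nondegenerate on both sides.*

*Proof.* Work in the category of $\mathfrak g$-modules that are integrable over $\mathfrak g_{\bar0}$. Induced modules are projective there, and by (1) they are also injective.

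Let $R$ be the injective hull of $\mathbb C$. It is an indecomposable summand of $\operatorname{Coind}\mathbb C$, so it is the projective cover of a simple module $D$. For $V\in\mathcal F_{\rm ev}$, compute the multiplicity of $R$ in $\operatorname{Ind}V$ once from the socle and once from the top. Using (1), this gives
$$\dim\operatorname{Hom}_{\mathfrak g_{\bar0}}(E,V)=\dim\operatorname{Hom}_{\mathfrak g_{\bar0}}(V,D).$$
So $D\cong E$ over $\mathfrak g_{\bar0}$. Since $\mathfrak g_{\bar1}$ acts by zero on a one-dimensional module, $D\cong E$ over $\mathfrak g$.

Fix nonzero maps $\iota:\mathbb C\to R$ and $\pi:R\to E$. Let $\chi$ be the unique character of the local algebra $\operatorname{End}(R)$. Then $h\iota=\chi(h)\iota$ and $\pi h=\chi(h)\pi$ for all $h\in\operatorname{End}(R)$.

Given $a:\mathbb C\to N$ and $b:N\to E$, choose $\tilde a:R\to N$ and $\tilde b:N\to R$ with $\tilde a\iota=a$ and $\pi\tilde b=b$. Put $\langle a,b\rangle=\chi(\tilde b\tilde a)$. The identities
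$$\tilde ba=\langle a,b\rangle\iota,\qquad b\tilde a=\langle a,b\rangle\pi$$
show that the pairing is independent of the choices, bilinear and natural.

If $a\ne0$, then $\tilde a$ is injective, so it has a left inverse $r$, and $\langle a,\pi r\rangle=1$. If $b\neq0$, then $\tilde b$ is surjective, so it has a right inverse $r'$, and $\langle r'\iota,b\rangle=1$. ∎

Define a right exact endofunctor of $\mathcal H(A)$ by
$$\mathbf N_A(X)=E\otimes X\otimes_AA^\circledast .$$

**Proposition 3.** *For $P,X\in\mathcal H(A)$ with $P$ projective, there is an isomorphism*
$$\operatorname{Hom}(P,X)^*\cong\operatorname{Hom}(X,\mathbf N_AP),$$
*natural in both variables. Thus $\mathbf N_A$ is the Nakayama functor of $\mathcal H(A)$.*

*Proof.* Write $\underline{\operatorname{Hom}}_A$ for the superspace of right $A$-linear maps of both parities. Let $N=\underline{\operatorname{Hom}}_A(P,X)$, with $\mathfrak g$-action
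$$(xf)(p)=xf(p)-(-1)^{|x||f|}f(xp).$$
Then $\operatorname{Hom}(P,X)=\operatorname{Hom}_{\mathfrak g}(\mathbb C,N)$.

*Step 1: Lemma 2 applies to $N$.* It suffices to treat $P=\operatorname{Ind}Y$ with $Y=V\otimes A$. The $\mathfrak g_{\bar0}$-module $N_0=\underline{\operatorname{Hom}}_A(Y,X)\cong V^*\otimes X^{\rm ad}$ is integrable. Restriction to $Y$ induces a $\mathfrak g$-map $N\to\operatorname{Coind}N_0$. We check that this map is bijective.

Let $x_K$ run over the ordered square-free monomials in a basis of $\mathfrak g_{\bar1}$, and let $x_K^\dagger$ be their antipodes. By PBW, an element $f\in N$ is freely determined by the maps $f_K:y\mapsto f(x_K^\dagger y)$, which lie in $N_0$. Up to sign, the coordinates of its image in $\operatorname{Coind}N_0$ are
$$(x_Kf)|_Y=\sum_{K'\subseteq K}\pm\, x_{K\setminus K'}\circ f_{K'}.$$
This system is triangular with diagonal entries $\pm1$. So $N\cong\operatorname{Coind}N_0$, which is induced by (1).

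Since $\operatorname{Hom}(P,X)$ is finite-dimensional, Lemma 2 now gives natural isomorphisms
$$\operatorname{Hom}(P,X)^*\cong\operatorname{Hom}_{\mathfrak g}(N,E)\cong\operatorname{Hom}_{\mathfrak g}(E^*,N^*). \tag{2}$$

*Step 2: the dual of $N$.* As $P$ is finitely generated and projective over $A$,
$$\underline{\operatorname{Hom}}_A(P,P\otimes_AA^*)=P\otimes_AA^*\otimes_A\underline{\operatorname{Hom}}_A(P,A).$$
On this space define
$$\operatorname{str}(p\otimes\xi\otimes\varphi)=(-1)^{|p||\varphi|}\xi(\varphi(p)).$$
This functional vanishes on supercommutators with $A$-linear endomorphisms of $P$, so it is $\mathfrak g$-invariant. The pairing $(g,f)\mapsto\operatorname{str}(gf)$ therefore gives a $\mathfrak g$-map
$$\underline{\operatorname{Hom}}_A(X,P\otimes_AA^*)\longrightarrow N^*, \tag{3}$$
natural in $P$ and $X$. As a linear map, (3) is defined for every finitely generated projective graded right $A$-module $P$. It is bijective for $A$ and $\Pi A$, hence always.

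*Step 3.* By (2) and (3), $\operatorname{Hom}(P,X)^*$ is naturally the space of bimodule maps $X\to E\otimes P\otimes_AA^*$. Every such map lands in the ad-integrable part of the target. Now $\operatorname{Res}(E\otimes P)$ is a summand of some $V'\otimes A$, and the ad-integrable part of $V'\otimes A^*$ is $V'\otimes A^\circledast$. So the ad-integrable part of the target is $\mathbf N_AP$. ∎

It follows that $\mathbf N_A$ sends the projective cover of a simple object to its injective hull. Every injective object of $\mathcal H(A)$ is therefore of the form $\mathbf N_AQ$ with $Q$ projective.

## 4. Prime ideals and the proof of Theorem A(a), (b)

Suppose now that $I\supseteq I_\lambda$ is prime, and put $A=U_0/I$. The bimodule $A$ has finite length, and any two nonzero ideals of $A$ have nonzero intersection. So $A$ has a smallest nonzero ideal $J$. It is a simple bimodule, $J^2=J$, and its left and right annihilators in $A$ are zero.

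Put $L=\Phi J$. This is a simple highest weight $\mathfrak g_{\bar0}$-module with annihilator $I$.

**Lemma 4.** *The right annihilators of the simple objects of $\mathcal H(U_0/I_\lambda)$ are exactly the prime ideals $I\supseteq I_\lambda$. If $X$ is simple with right annihilator $I$, and $S=\Phi X$, then*
$$\Phi\mathcal H(A)=\mathcal O(S),\qquad \Phi\mathcal H_{\rm ev}(A)=\mathcal O_{\rm ev}(L),\qquad \operatorname{GK}A=2\operatorname{GK}L=2\operatorname{GK}S.$$

*Proof.* Let $X$ be simple. If $K,K'$ are ideals with $XKK'=0$ and $XK\ne0$, then $XK=X$, so $XK'=0$. Hence the right annihilator of $X$ is prime. Conversely, for prime $I$, a simple quotient of $\operatorname{Ind}J$ contains $J$ after restriction, so its right annihilator is $I$.

Subquotients of the bimodules $F\otimes X$ lie in $\mathcal H(A)$. Conversely, every object of $\mathcal H(A)$ is a quotient of some $\operatorname{Ind}(V'\otimes A)$. By Lemma 1, this embeds in
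$$\operatorname{Ind}(V'\otimes V^*\otimes\operatorname{Res}X)\cong\operatorname{Ind}(V'\otimes V^*)\otimes X.$$
This proves the first equality. The second is its special case $\mathfrak g=\mathfrak g_{\bar0}$, $X=J$.

We have $\operatorname{Res}S\in\mathcal O_{\rm ev}(L)$, and $L\subseteq V^*\otimes\operatorname{Res}S$ by Lemma 1. So $\operatorname{GK}S=\operatorname{GK}L$. Finally, $\operatorname{GK}(U_0/\operatorname{Ann}L)=2\operatorname{GK}L$ for every simple highest weight module $L$ [Ja, 10.9]. ∎

Call a bimodule $Y$ *negligible* if it is killed on the left by the preimage of $J$ in $U_0$. The composition factors of $A$ are one copy of $J$, which is not negligible, and those of $A/J$, which are.

**Lemma 5.** *For every projective $Q\in\mathcal H_{\rm ev}(A)$, the bimodules $Q$ and $Q\otimes_AA^\circledast$ have the same composition factors, with multiplicities. Moreover, $A^\circledast J=A^\circledast$.*

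*Proof.* Let $\star$ be the usual duality on $\mathcal O_{\rm ev}$, which fixes simple modules. Since $(V\otimes L)^\star\cong V\otimes L$, it preserves $\mathcal O_{\rm ev}(L)$. Transport it to $\mathcal H_{\rm ev}(A)$.

If $Q$ is an indecomposable projective, then $Q^\star$ is the injective hull of the top of $Q$. So is $Q\otimes_AA^\circledast$, by Proposition 3 for $\mathfrak g_{\bar0}$. Hence $Q\otimes_AA^\circledast\cong Q^\star$ for all projective $Q$, which gives the first claim.

In particular, $A^\circledast\cong A^\star$ has simple top $J$. The sub-bimodule $A^\circledast J$ maps onto $J^2=J$, so it equals $A^\circledast$. ∎

Let $\mathcal P$ be the full subcategory of projectives $P\in\mathcal H(A)$ with $PJ=P$.

**Lemma 6.** *Let $T\in\mathcal H_{\rm ev}(U_0/I_\lambda)$ satisfy $IT=0$, and let $P\in\mathcal P$.*

*(a) If all composition factors of $T$ are negligible, then $P\otimes_AT=0$.*

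*(b) If $J$ occurs once in $T$ and all other composition factors are negligible, then $P\otimes_AT\cong P$ as bimodules, naturally in $P$.*

*Proof.* The functor $P\otimes_A-$ is exact. Since $P=PJ$, it kills every left $A$-module $Y$ with $JY=0$. This proves (a).

For (b), fix sub-bimodules $T''\subset T'\subseteq T$ and an isomorphism $T'/T''\cong J$. By (a), all the maps
$$P\otimes_AT\longleftarrow P\otimes_AT'\longrightarrow P\otimes_AJ\longrightarrow P\otimes_AA$$
are isomorphisms. They are natural in $P$. ∎

*Proof of Theorem A(a), (b).* By Lemma 4 we may work in $\mathcal H(A)$, with $A$ prime. By Lemma 5, Lemma 6(b) applies to $T=A^\circledast$. Thus
$$\mathbf N_AP\cong E\otimes P,\quad\text{naturally in }P\in\mathcal P. \tag{4}$$
As $E\otimes-$ is an autoequivalence, every $P\in\mathcal P$ is injective. Conversely, every injective object $X=\mathbf N_AQ$ satisfies $XJ=X$, because $A^\circledast J=A^\circledast$. Hence $\mathcal P$ is exactly the category of projective-injective objects. Part (b) follows from (4) and Proposition 3.

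Let $P$ be the projective cover of a simple object $X'$. Then $PJ=P$ if and only if $X'J\ne0$, that is, if and only if the right annihilator of $X'$ is $I$. Proper quotients of the prime noetherian algebra $A$ have smaller GK dimension. So, by Lemma 4, this condition is equivalent to $\operatorname{GK}\Phi X'=\operatorname{GK}S$. This proves (a). ∎

## 5. Parabolic categories and the proof of Theorem A(c)

Suppose that $\mathcal O^{\mathfrak p}_\Lambda\neq0$. Then the weights in $\Lambda$ are integral on the coroots of the Levi factor of $\mathfrak p_{\bar0}$. So we can choose $\lambda\in\Lambda$ vanishing on these coroots, with $\operatorname{Re}\lambda(\alpha^\vee)\ge0$ for all simple roots $\alpha$ of $\mathfrak g_{\bar0}$. This $\lambda$ is regular and dominant. Put
$$\Delta^{\mathfrak p}=U_0\otimes_{U(\mathfrak p_{\bar0})}\mathbb C_\lambda,\qquad B=U_0/\operatorname{Ann}\Delta^{\mathfrak p}.$$
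The following facts are standard; see [CM, Lemma 6] and [BB]. We recall the arguments.

**Lemma 7.**

*(a) $\Phi\mathcal H(B)=\mathcal O^{\mathfrak p}_\Lambda$, and likewise for $\mathfrak g_{\bar0}$.*

*(b) $B$ is a domain of GK dimension $2n$.*

*(c) Let $M$ be a finitely generated right $B$-module. The left $B$-module $\operatorname{Ext}^i_B(M,B)$ vanishes for $i<2n-\operatorname{GK}M$. When nonzero, it has GK dimension at most $2n-i$.*

*Proof.* (a) The quotient $\Delta^{\mathfrak p}$ of $\Delta(\lambda)$ is $\Phi(U_0/I')$ for some ideal $I'$. Comparing left annihilators gives $U_0/I'=B$. Thus $\Phi\mathcal H_{\rm ev}(B)$ consists of the quotients of the modules $V\otimes\Delta^{\mathfrak p}$.

Any $M$ in the even parabolic category with weights in $\Lambda$ is a quotient of some $V\otimes\Delta(\lambda)$. The adjoint map $\Delta(\lambda)\to V^*\otimes M$ factors through $\Delta^{\mathfrak p}$, so $M$ is a quotient of $V\otimes\Delta^{\mathfrak p}$. This proves the even case. The super case follows because membership in either category is detected by restriction.

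(b) Let $Z$ be the partial flag variety of $\mathfrak p_{\bar0}$. Let $\mathcal D$ be the homogeneous sheaf of twisted differential operators on $Z$ whose module of delta functions at the base point is $\Delta^{\mathfrak p}$.

The algebra $\Gamma(Z,\mathcal D)$ acts on $\Delta^{\mathfrak p}$ by ad-finite operators, extending the action of $U_0$. The action is faithful, because $\Gamma(Z,\mathcal D)$ embeds in the Weyl algebra of an open cell containing the base point, and the Weyl algebra is simple. Since $\lambda$ is dominant, every ad-finite endomorphism of $\Delta^{\mathfrak p}$ comes from $U_0$ [Ja, 6.9(10)]. Hence $B=\Gamma(Z,\mathcal D)$.

The moment map of $T^*Z$ is projective and generically finite onto its image, and the canonical bundle of $T^*Z$ is trivial. Grauert–Riemenschneider vanishing gives $H^{>0}(T^*Z,\mathcal O_{T^*Z})=0$. Therefore $\operatorname{gr}B=\mathbb C[T^*Z]$ for the order filtration. This is a finitely generated domain of dimension $2n$, which proves (b).

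(c) By the same vanishing, $\operatorname{Spec}\mathbb C[T^*Z]$ has rational singularities and trivial canonical module, so it is Gorenstein. Choose a good filtration on $M$. Then $\operatorname{Ext}^i_B(M,B)$ has a good filtration whose associated graded module is a subquotient of $\operatorname{Ext}^i_{\operatorname{gr}B}(\operatorname{gr}M,\operatorname{gr}B)$ [HTT, App. D.2]. Over a Gorenstein affine domain, the latter vanishes for $i$ below the codimension of the support of $\operatorname{gr}M$, and its support has codimension at least $i$. ∎

By (b), $\operatorname{Ann}\Delta^{\mathfrak p}$ is prime. Lemmas 4 and 7(a) now give Theorem A(c).

## 6. Proof of Theorem B

If $E$ is trivial, then $\mathcal{PI}(S)$ is symmetric by Theorem A(b).

Conversely, suppose that $S$ has integral weights and that $\mathcal{PI}(S)$ is symmetric. By Theorem A(b) and Yoneda's lemma, $E\otimes P\cong P$ for all $P\in\mathcal{PI}(S)$. Taking tops and using Theorem A(a), we get
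$$E\otimes S'\cong S'\quad\text{for all simple }S'\in\mathcal O(S)\text{ with }\operatorname{GK}S'=\operatorname{GK}S. \tag{5}$$
The centre of $\mathfrak g_{\bar0}$ has finitely many weights on $S$. So (5) forces it to act trivially on $E$, and $E$ is $\mathbb C$ or $\Pi\mathbb C$. To exclude $\Pi\mathbb C$, we construct $S'$ as in (5) with $\Pi S'\not\cong S'$.

Let $W$ be the Weyl group of $\mathfrak g_{\bar0}$, with longest element $w_0$, and let $\rho$ be the half-sum of the positive even roots. Take $\lambda=0$ in Section 4. Then $L$ is a subquotient of $\Delta(0)$, so $L=L(w\cdot0)$ for some $w\in W$. Put $\mu=2k\,w\rho$ for a large integer $k$, and let $S'\in\mathcal O$ be simple of highest weight $\mu$.

*The module $S'$ satisfies the conditions in (5).* Up to parity, $S'$ is a quotient of $\operatorname{Ind}\Delta(\mu)$. By (1), the restriction of the latter is filtered by Verma modules $\Delta(\mu+\gamma)$, where $\gamma$ runs over the weights of $\bigwedge\mathfrak g_{\bar1}$. So, up to parity, $\operatorname{Res}S'$ has a simple quotient $L(\mu+\gamma)$. By adjunction, $S'$ embeds in $\operatorname{Coind}L(\mu+\gamma)$.

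For large $k$, the weight $\mu+\gamma+\rho$ lies in the open chamber containing $w\rho$. Then $L(\mu+\gamma)$ and $L$ are obtained from each other by translation functors. It follows that $\operatorname{Res}S'\in\mathcal O_{\rm ev}(L)$ and $\operatorname{GK}S'=\operatorname{GK}L$. By Lemma 4, $S'\in\mathcal O(S)$ and $\operatorname{GK}S'=\operatorname{GK}S$.

*The module $S'$ is not isomorphic to $\Pi S'$.* Consider the symmetric form $b(x,y)=\mu([x,y])$ on $\mathfrak h_{\bar1}$. The simply connected group of $[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]$ acts on $\mathfrak g$ by automorphisms, and its maximal torus acts trivially on $\mathfrak h$. Hence $W$ acts on $\mathfrak h$ by automorphisms.

The element $\sigma=ww_0w^{-1}$ satisfies $\sigma^2=1$ and $\sigma\mu=-\mu$. So $b(\sigma x,\sigma y)=-b(x,y)$, and both eigenspaces of $\sigma$ in $\mathfrak h_{\bar1}$ are isotropic. The Gram matrix of $b$ therefore has the form
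$$\begin{pmatrix}0&C\\C^t&0\end{pmatrix},$$
and $b$ has even rank.

The highest weight space $S'_\mu$ is a simple module over the Clifford superalgebra of $\mathfrak h_{\bar1}/\operatorname{rad}b$. As the rank is even, this is a matrix superalgebra, and its simple modules have no odd automorphisms. Hence $\Pi S'\not\cong S'$, and $E$ is trivial.

The last assertion of Theorem B follows from Theorem A(c), since $\mathcal O^{\mathfrak p}_\Upsilon$ contains the trivial module and so is nonzero. ∎

## 7. Proof of Theorem C

Let $S\in\mathcal O^{\mathfrak p}_\Lambda$, and choose $\lambda$ and $B$ as in Section 5. By Lemma 4, $\mathcal O(S)=\Phi\mathcal H(A)$ for a prime quotient $A=U_0/I$ of $B$ with $\operatorname{GK}A=2n-c$. The notation $J$, $\mathcal P$ and the word "negligible" refer to $A$.

The category $\mathcal H_{\rm ev}(B)$ is equivalent to a summand of an even parabolic category $\mathcal O$. So $A$ has a finite projective resolution $Q_\bullet$ in it. This is also a projective resolution of right $B$-modules. Put
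$$T_i=H_i(Q_\bullet\otimes_BB^\circledast)=\operatorname{Tor}^B_i(A,B^\circledast)\in\mathcal H_{\rm ev}(B).$$
The left $U_0$-action on $T_i$ is induced by the action on $A$, so $IT_i=0$.

*Step 1: $T_i$ is negligible for $i\neq c$.* For projective $Q\in\mathcal H_{\rm ev}(B)$, the pairing $\langle q\otimes\xi,f\rangle=\xi(f(q))$ gives a natural bimodule isomorphism
$$\underline{\operatorname{Hom}}_B(Q,B)\cong(Q\otimes_BB^\circledast)^\circledast.$$
Indeed, it is enough to check this for $Q=V\otimes B$, where both sides are $V^*\otimes B$. Since $\circledast$ is exact,
$$T_i^\circledast\cong\operatorname{Ext}^i_B(A,B).$$
By Lemma 7(c), $T_i=0$ for $i<c$.

Suppose that $JT_i\ne0$. Every nonzero ideal of $A$ contains $J$, so the left annihilator of $T_i$ in $U_0$ is $I$. This is also the right annihilator of $T_i^\circledast$. By Lemma 1, $A$ embeds in some $V^*\otimes T_i^\circledast$. Comparing GK dimensions of left modules and using Lemma 7(c), we get
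$$2n-c=\operatorname{GK}A\le\operatorname{GK}T_i^\circledast\le2n-i.$$
So $i\le c$, and hence $i=c$.

*Step 2: the composition factors of $T_c$.* Apply Lemma 5 to the prime algebra $B$. In the Grothendieck group of $\mathcal H_{\rm ev}(B)$ it gives
$$\sum_i(-1)^i[T_i]=\sum_i(-1)^i[Q_i\otimes_BB^\circledast]=\sum_i(-1)^i[Q_i]=[A].$$
Now discard the classes of negligible simple bimodules. Since $c$ is even, Step 1 leaves $[T_c]\equiv[J]$. Thus $T_c$ satisfies the hypothesis of Lemma 6(b).

*Step 3: the derived Nakayama functor.* Let $P\in\mathcal P$. It is a summand of some $\operatorname{Ind}(V\otimes A)$, which is resolved by $\operatorname{Ind}(V\otimes Q_\bullet)$. So $P$ has a finite projective resolution $P_\bullet$ in $\mathcal H(B)$. Since $P$ is flat over $A$,
$$H_i(\mathbf N_BP_\bullet)=E\otimes\operatorname{Tor}_i^B(P,B^\circledast)\cong E\otimes P\otimes_AT_i.$$
The base change isomorphism for Tor is natural for all right $A$-linear maps of $P$ and all left $B$-linear maps of $B^\circledast$. So this is an isomorphism of $(U,B)$-bimodules, natural in $P$.

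By Lemma 6, the homology is zero for $i\ne c$ and is naturally $E\otimes P$ for $i=c$. Hence
$$\mathbf N_BP_\bullet\cong(E\otimes P)[c]$$
in the derived category, naturally in $P\in\mathcal P$.

*Step 4: the duality.* We may assume that $M$ has weights in $\Lambda$, and regard it as an object of $\mathcal H(B)$. Proposition 3 gives an isomorphism of complexes
$$\operatorname{Hom}(P_\bullet,M)^*\cong\operatorname{Hom}(M,\mathbf N_BP_\bullet).$$
The $i$-th homology on the left is $\operatorname{Ext}^i(P,M)^*$. The complex $\mathbf N_BP_\bullet$ is a bounded complex of injectives. So, by Step 3, the $i$-th homology on the right is $\operatorname{Ext}^{c-i}(M,E\otimes P)$. ∎

In particular, every nonzero $P\in\mathcal{PI}(S)$ has projective and injective dimension exactly $2(n-\operatorname{GK}S)$ in $\mathcal O^{\mathfrak p}$.

## 8. Proof of Theorem D

For a semisimple Lie algebra, the principal blocks of the categories $\mathcal{PI}(S)$ categorify the Kazhdan–Lusztig cell modules. For a general finite Coxeter group there is no Lie algebra, and we argue directly. We forget gradings.

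Let $\mathsf H$ be a diagonal $H$-cell, that is, the intersection of a left cell with its inverse. Let $\mathscr S_{\mathsf H}$ be the associated subquotient of the monoidal category of Soergel bimodules over the complex coinvariant algebra. Write $C_x$ for its indecomposable object indexed by $x\in\mathsf H$, and put $G=\bigoplus_{x\in\mathsf H}C_x$.

The cell 2-representation is the quotient of $\operatorname{add}G$ by its unique maximal $\mathscr S_{\mathsf H}$-stable ideal $\mathbf I$. Up to taking the opposite algebra, $\mathsf B=\operatorname{End}(G)/\mathbf I(G,G)$. The action of $\mathscr S_{\mathsf H}$ extends to the abelianization $\mathcal M\simeq\mathsf B\text{-mod}$. We use three known facts.

1. The category $\mathscr S_{\mathsf H}$ is pivotal, since the category of Soergel bimodules is. So each $F$ has a biadjoint $F^*$, and both adjunctions are natural in $F$ for the same contravariant functor $F\mapsto F^*$.
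2. The algebra $\mathsf B$ is a weakly symmetric Frobenius algebra [MMMTZ, Prop. 4.3].
3. Let $L\in\mathcal M$ be the simple object attached to the Duflo involution. The objects $C_xL$, $x\in\mathsf H$, form a complete irredundant list of the indecomposable projective, equivalently injective, objects of $\mathcal M$ [MMMTZ, §4].

We first show that the evaluation functor $\operatorname{add}G\to\mathcal M$, $F\mapsto FL$, is full. Its kernel is a proper stable ideal, so it is contained in $\mathbf I$. The image of $\operatorname{End}(G)\to\operatorname{End}(GL)$ therefore has dimension at least $\dim\mathsf B$. By fact 3, $\dim\operatorname{End}(GL)=\dim\mathsf B$. So the map is surjective.

Let $\nu$ be the Nakayama functor of $\mathcal M$. The following computation is the usual commutation of $\nu$ with functors having adjoints; compare [FSS]. For $P,X\in\mathcal M$ with $P$ projective, fact 1 gives
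$$\begin{aligned}
\operatorname{Hom}(X,\nu FP)&\cong\operatorname{Hom}(FP,X)^*\cong\operatorname{Hom}(P,F^*X)^*\\
&\cong\operatorname{Hom}(F^*X,\nu P)\cong\operatorname{Hom}(X,F\nu P),
\end{aligned}$$
naturally in $X$, $P$ and $F$. By right exactness, $\nu F\cong F\nu$ on all of $\mathcal M$, naturally in $F$.

By fact 2, $\nu L\cong L$. Fixing such an isomorphism, we obtain isomorphisms $\nu(FL)\cong FL$ natural in $F\in\operatorname{add}G$. Since evaluation is full, they are natural for all morphisms between the objects $FL$. By fact 3, $\nu$ is isomorphic to the identity on projectives. Hence $\mathsf B$ is symmetric. ∎

## 9. Two examples

### 9.1. Simplicity of the generator is needed in Theorem A(b)

Let $\mathfrak g=\mathfrak{sl}_3$, with simple reflections $s,t$ and wall-crossing functors $\theta_s,\theta_t$. Put $L_x=L(x\cdot0)$ and $M=\Delta(0)/L_{sts}$.

Let $\mathcal A\subset\mathcal O_\Upsilon$ consist of the modules of GK dimension at most $2$. It is stable under $\star$. The module $M$ is the largest quotient of $\Delta(0)$ in $\mathcal A$, so it is projective there. As in Lemma 7(a), $\mathcal A$ is the category of subquotients of the modules $V\otimes M$.

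The only composition factors of $M$ not killed by $\theta_s$ are $L_s$ and $L_{ts}$, and
$$[\theta_sL_s]=2[L_s]+[L_e]+[L_{st}],\qquad[\theta_sL_{ts}]=2[L_{ts}]+[L_t].$$
The projective covers of $L_s$ and $L_{ts}$ in $\mathcal A$ are $\theta_sM$ and $\theta_s\theta_tM$. By these formulas and their analogues for $t$, both have length $7$.

The space $\operatorname{Hom}(L_x,\theta_sM)=\operatorname{Hom}(\theta_sL_x,M)$ is one-dimensional for $x=ts$. It is zero for $x=s$, because the submodule of $M$ with top $L_s$ contains $L_{ts}$. So $\theta_sM$ has socle $L_{ts}$, and by length it is the injective hull of $L_{ts}$.

Thus $\theta_sM$ is projective-injective in $\mathcal A$ with non-isomorphic top and socle, although $E$ is trivial.

### 9.2. Integrality is needed in the converse in Theorem B

Let $\mathfrak g=\mathfrak{pq}(3)=\mathfrak q(3)/\mathbb C\,\mathrm{Id}$, so that $E=\Pi\mathbb C$. Take $\Lambda=\lambda+\Upsilon$, where $\lambda_1+\lambda_2+\lambda_3=0$ and $\lambda_1,\lambda_2$ are algebraically independent over $\mathbb Q$.

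By Sergeev's description of the centre of $U(\mathfrak q(3))$ [CW, §2.3], some central element acts on modules of highest weight $\mu$ by
$$\mu_1^3+\mu_2^3+\mu_3^3=3\mu_1\mu_2\mu_3.$$
Elements of $\Upsilon$ have rational coordinates. So, by unique factorization in $\mathbb Q[\lambda_1,\lambda_2]$, this function is injective on $\Lambda$. Hence all composition factors of an indecomposable $M\in\mathcal O_\Lambda$ have the same highest weight $\mu$. The space $M_\mu$ then generates $M$ and is killed by $\mathfrak n^+$.

All $\mu_i$ are nonzero, so $\mathfrak h$ acts on $M_\mu$ through a nondegenerate Clifford superalgebra, hence semisimply. Each simple $\mathfrak h$-submodule of $M_\mu$ is the whole $\mu$-weight space of the $\mathfrak g$-module it generates. That $\mathfrak g$-module therefore has length one.

So $\mathcal O_\Lambda$ is semisimple. Its category of projective-injective objects is nonzero and symmetric, although $E$ is not trivial. Consequently, the assertions about individual cosets in [CM, Cor. 11] and, for $\mathfrak{pq}(n)$, in [CM, Thm. 19(a)] do not hold as stated. Comparing tops and socles cannot detect a parity shift when $\Pi S'\cong S'$, which is why Section 6 needs the Clifford algebra argument.
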